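\documentclass[final,3p,times,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\etmiss}{\ensuremath{E_{\mathrm T}^{\mathrm{miss}}}}

\begin{document}

\begin{frontmatter}

\title{Closing the $\tan\beta$ window of single-top dark matter searches with vacuum stability in a two-Higgs-doublet model with a pseudoscalar mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projected LHC sensitivity to dark matter produced with a single top quark leaves the window $3<\tan\beta<15$ uncovered in the benchmark with two Higgs doublets and a maximally mixed pseudoscalar mediator of mass $150\GeV$.
This window is studied here analytically.
A necessary and sufficient condition is derived for the electroweak vacuum to be the global minimum of the tree-level potential. It is valid for any spectrum in the alignment limit with vanishing quartic portal couplings.
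Together with perturbative unitarity it requires $m(H^\pm)<425\GeV$ for $\tan\beta\geq3$ in the benchmark.
The bound becomes $355\GeV$ without a singlet self-coupling and $445\GeV$ for arbitrary portal couplings.
In combination with $B\to X_s\gamma$ the whole window is excluded, and a long-lived false vacuum does not reopen it.
The same condition gives $m(H^\pm)<800\GeV$ for every $\tan\beta$, even if the doublet quartic couplings break the $\mathbb Z_2$ symmetry. This last bound is optimal to within 3\%, whereas the customary boundedness and unitarity tests allow $1\TeV$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Dark matter (DM) produced at the LHC would appear as missing transverse energy (\etmiss) accompanying standard model (SM) particles.
Many of the corresponding searches are interpreted in a model with two Higgs doublets and a pseudoscalar mediator $a$, known as the 2HDM+$a$~\cite{Ipek,Goncalves,Bauer,DMWG}.

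Pani and Polesello~\cite{PP} showed that in this model the production of DM with a single top quark (DM$t$) is resonantly enhanced through $pp\to tH^\pm$ with $H^\pm\to W^\pm a$.
They took degenerate heavy Higgs bosons, $m(a)=150\GeV$ and maximal pseudoscalar mixing.
For $300~\mathrm{fb}^{-1}$ and $m(H^\pm)$ between $300\GeV$ and $1\TeV$, they projected an exclusion of $\tan\beta$ values below about 3 and above about 15.
ATLAS has since performed the search, reaching $m(H^\pm)=1.5\TeV$ at $\tan\beta=1$ and setting first limits at $\tan\beta\geq10$~\cite{ATLAStW}, and has compared it with other signatures~\cite{ATLAScomb}.
Intermediate $\tan\beta$ remains the difficult region, because neither the top nor the bottom coupling of the new bosons is large there (see for example~\cite{Habedank}).
The experimental contours are moreover obtained for fixed values of the quartic couplings.

A second source of information is the scalar potential.
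Boundedness from below (BFB) and perturbative unitarity have been examined in~\cite{Bauer,DMWG,Abe,Robens,Arcadi}, and for maximal mixing a unitarity bound of about $1.4\TeV$ on the heavy masses is quoted~\cite{Arcadi}.
The BFB conditions are usually treated as indicative, since they can be relaxed by enlarging the quartic couplings or adding new ones~\cite{ATLAScomb,AHK}.
Vacuum stability was used in~\cite{Abe} to limit the quartic portal couplings, and tunnelling at large field values was computed in~\cite{Busoni} from the quartic part of the potential.

The DM$t$ signal, however, relies on the \emph{trilinear} portal coupling.
The revised version of~\cite{AHK} points out that for vanishing quartic portals this coupling can make the potential unbounded, or generate deeper minima, although the usual BFB conditions hold.
The analysis of the global minimum is left open there.

The aim of this article is to solve that problem for vanishing quartic portals, which is the choice made in both~\cite{PP} and~\cite{AHK}, and to use the solution to extend the excluded region of~\cite{PP} across the $\tan\beta$ window.
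We employ the method of gauge-invariant bilinears with a Lagrange multiplier, which was developed for the pure 2HDM in~\cite{Maniatis,Ivanov,Barroso}.
No events are simulated, and all new results are tree-level statements that follow from the formulae given below.

\section{The 2HDM+$a$ model}
\label{sec:model}

The scalar sector consists of two doublets $H_{1,2}$ and a CP-odd real singlet $P$, which couples to the DM.
We assume CP conservation and the alignment limit.
Dimensionful quantities are measured in units of $v=246\GeV$ unless a unit is shown, and we write
\begin{equation}
m\equiv m(H^\pm),\qquad m_a\equiv m(a),\qquad t\equiv\tan\beta,\qquad \lambda\equiv m(h)^2=(125/246)^2=0.25820 .
\end{equation}
In the Higgs basis, $\Phi=\cos\beta\,H_1+\sin\beta\,H_2$ and $\Phi'=-\sin\beta\,H_1+\cos\beta\,H_2$, we define
\begin{equation}
X=\Phi^\dagger\Phi-\tfrac12,\qquad Y=\Phi'^\dagger\Phi',\qquad R+iS=\Phi^\dagger\Phi',\qquad z=(X+\tfrac12)Y-R^2-S^2 .
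\end{equation}
The Cauchy--Schwarz inequality gives $z\geq0$.
Conversely, any real $X,Y,R,S$ with $Y>0$ and $z\geq0$ are realised by some field configuration.
Normalised to zero in the electroweak (EW) vacuum, the potential is
\begin{equation}
\label{eq:V}
\begin{split}
V={}&\tfrac12\lambda X^2+m^2Y+Z_3XY+\tfrac12Z_2Y^2+2Z_7YR-2eR^2-2dS^2\\
&+\tfrac12m_P^2P^2-2b_PPS+\lambda_PP^4 .
\end{split}
\end{equation}
The first line is the most general aligned, CP-conserving doublet potential.
The self-coupling $\lambda_P\geq0$ is omitted in~\cite{DMWG,PP}. We keep it because it helps stability without changing the tree-level signal.
The quartic portals $\lambda_{Pi}P^2(H_i^\dagger H_i-\langle H_i^\dagger H_i\rangle)$ are set to zero unless stated otherwise.

In terms of the masses and the pseudoscalar mixing angle $\theta$ one has
\begin{equation}
\label{eq:par}
\begin{aligned}
e&=m^2-m(H)^2, & d&=m^2-m(A)^2\cos^2\theta-m_a^2\sin^2\theta,\\
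b_P^2&=\big(m(A)^2-m_a^2\big)^2\sin^2\theta\cos^2\theta,\qquad & m_P^2&=m(A)^2\sin^2\theta+m_a^2\cos^2\theta .
\end{aligned}
\end{equation}
All physical squared masses are taken positive and $b_P\neq0$.
We will also need
\begin{equation}
d_*\equiv d+\frac{b_P^2}{m_P^2}=m^2-\frac{m(A)^2m_a^2}{m_P^2},\qquad d<d_*<m^2 .
\end{equation}

If the $\mathbb Z_2$ symmetry of the Yukawa sector is only softly broken and $m(H)=m$, a single doublet quartic coupling $\delta$ remains free.
In the conventions of~\cite{GH},
\begin{equation}
\label{eq:Z2}
\begin{gathered}
\lambda_1=\lambda+\delta t^2,\quad \lambda_2=\lambda+\delta/t^2,\quad \lambda_3=\lambda+\delta,\quad \lambda_4=-\delta-d,\quad \lambda_5=d-\delta,\\
Z_2=\lambda+4\delta\cot^22\beta,\qquad Z_3=\lambda+2\delta,\qquad Z_7=2\delta\cot2\beta .
\end{gathered}
\end{equation}
When the hard-breaking couplings $\lambda_{6,7}$ are admitted, $Z_2$, $Z_3$ and $Z_7$ are independent.

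Perturbative unitarity requires the eigenvalues of the high-energy $2\to2$ scalar scattering matrix not to exceed $\Lambda=8\pi$ in modulus.
In the neutral isosinglet channel the states $H_1^\dagger H_1$, $H_2^\dagger H_2$ and $PP$ have the diagonal entries $3\lambda_1$, $3\lambda_2$ and $12\lambda_P$, and the first two are connected by $2\lambda_3+\lambda_4$~\cite{GI,Abe}.
The same holds in the Higgs basis, where the doublet entries are $3\lambda$, $3Z_2$ and $2Z_3-d-e$.
Every principal submatrix of a Hermitian matrix obeys the same eigenvalue bound as the full matrix. Hence, whatever the remaining couplings are,
\begin{equation}
\label{eq:uni}
\lambda_{1,2}\leq\frac\Lambda3,\qquad Z_2\leq\frac\Lambda3,\qquad \lambda_P\leq\frac{\Lambda}{12}=2.094,\qquad (2Z_3-d-e)^2\leq(\Lambda-3\lambda)(\Lambda-3Z_2).
\end{equation}

By the \emph{benchmark} we mean the choice of~\cite{PP}: type-II Yukawa couplings, $m(H)=m(A)=m$, $\sin^2\theta=1/2$ and $m(a)=150\GeV$, that is $m_a^2=0.37180$.

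\section{The DM$t$ signal and the scalar potential}
\label{sec:signal}

For degenerate heavy bosons with $m>m_a$, Eq.~\eqref{eq:par} reduces to
\begin{equation}
\label{eq:deg}
e=0,\qquad d=(m^2-m_a^2)\sin^2\theta,\qquad m_P^2=m_a^2+d,\qquad d_*=\frac{d\,m^2}{m_a^2+d}.
\end{equation}
The width of the decay that drives the DM$t$ signal~\cite{Bauer,AHK} then satisfies
\begin{equation}
\label{eq:width}
\Gamma(H^\pm\to W^\pm a)=\frac{\sin^2\theta}{16\pi m^3}\Big[\big(m^2-m_a^2-m(W)^2\big)^2-4m_a^2\,m(W)^2\Big]^{3/2}\leq\frac{d\,m}{16\pi},
\end{equation}
because the square bracket is at most $(m^2-m_a^2)^2$.
A large width thus needs a large $d$, which enters~\eqref{eq:V} with a negative sign.
The trilinear term lowers the potential further in the same direction.
For $\lambda_P=0$, minimising over $P$ simply replaces $d$ by $d_*$, which in the benchmark approaches $2d$ at large mass.
For $\lambda_P>0$ the effect depends on the size of the fields, and it cannot be read off from the behaviour of $V$ at infinity.

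\section{Stability of the electroweak vacuum}
\label{sec:criterion}

Let $\mu_{\min}=\max(0,d,e)$, which is smaller than $m^2$. For $\mu>\mu_{\min}$ we define
\begin{equation}
\label{eq:C}
C(\mu)=Z_2-\frac{(2\mu-Z_3)^2}{\lambda}-\frac{Z_7^2}{\mu-e},\qquad q(\mu)=\frac{b_P^2}{\mu-d}-m_P^2,\qquad w(\mu)=\frac{q(\mu)}{m^2-\mu}.
\end{equation}
The function $C$ is concave. At $\mu_{\min}$ it is defined by its limit, which may be $-\infty$.
The function $q$ is positive exactly when $\mu<d_*$.

\medskip
\noindent\textbf{Stability criterion.} \emph{The potential~\eqref{eq:V} satisfies $V\geq0$ for all field values if and only if the following two conditions hold.}
\begin{itemize}
\item[(I)] \emph{There is a $\mu\in[\mu_{\min},m^2]$ with $C(\mu)\geq0$.}
\item[(II)] \emph{With $\mu_+$ denoting the largest such $\mu$,}
\begin{equation}
\label{eq:II}
\lambda_P\geq\tfrac18\,|C(\mu)|\,w(\mu)^2\qquad\text{for all }\mu_+<\mu<d_* .
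\end{equation}
\end{itemize}
Condition (I) is the stability condition of the pure 2HDM, known in other forms from~\cite{Maniatis,Ivanov,Barroso}.
Condition (II) is the new element.
It is empty for $\mu_+\geq d_*$, and otherwise gives the smallest singlet self-coupling for which the EW vacuum is the global minimum.
Charge-breaking and CP-breaking configurations are included.

The proof rests on one identity.
With $\xi=(2\mu-Z_3)/\lambda$ and $\rho=-Z_7/[2(\mu-e)]$, completing the squares in $V-2\mu z$ gives
\begin{equation}
\label{eq:id}
\begin{split}
V={}&2\mu z+\tfrac12\lambda(X-\xi Y)^2+2(\mu-e)(R-\rho Y)^2+2(\mu-d)\Big(S-\frac{b_PP}{2(\mu-d)}\Big)^2+G,\\
G={}&(m^2-\mu)Y+\tfrac12C(\mu)Y^2-\tfrac12q(\mu)P^2+\lambda_PP^4 .
\end{split}
\end{equation}
It follows that $V\geq G$ for every $\mu>\mu_{\min}$, and by continuity also at $\mu_{\min}$ when $C$ and $q$ are finite there.

\subsection{Sufficiency}

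For $Y=0$ one has $R=S=0$, and $V\geq0$ is evident. Let $Y>0$.
If $\mu_+\geq d_*$, all terms of $G$ are non-negative at $\mu=\mu_+$.

If $\mu_+<d_*$, then $C(\mu_+)=0$ and $C<0$ on $(\mu_+,m^2]$, and (II) implies $\lambda_P>0$.
The continuous function $(m^2-\mu)/|C(\mu)|$ runs from $+\infty$ to $0$ as $\mu$ goes from $\mu_+$ to $m^2$.
We choose $\mu$ such that it equals the given $Y$. Minimising over $P$ then yields
\begin{equation}
\label{eq:Gmin}
V\geq G\geq\frac{(m^2-\mu)^2}{2|C(\mu)|}-\frac{\max(q(\mu),0)^2}{16\lambda_P}.
\end{equation}
The right-hand side is positive for $\mu\geq d_*$, and it is non-negative for $\mu<d_*$ by~\eqref{eq:II}.

\subsection{Necessity}

We use the configurations on which the three squares in~\eqref{eq:id} vanish.
Since $C'=4(\rho^2-\xi)$, they have
\begin{equation}
\label{eq:trial}
X=\xi Y,\qquad R=\rho Y,\qquad S=\frac{b_PP}{2(\mu-d)},\qquad z=\tfrac12Y-\tfrac14C'(\mu)Y^2-S^2 .
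\end{equation}

Suppose first that (I) holds and that~\eqref{eq:II} fails at some $\mu$.
There $q>0$ and $C<0$, and concavity together with $C(\mu_+)\geq0$ gives $C'<0$.
For every $P\neq0$ the equation $z=0$ therefore has a solution $Y>0$. At this physical configuration
\begin{equation}
V=G\leq\frac{(m^2-\mu)^2}{2|C|}-\tfrac12qP^2+\lambda_PP^4 .
\end{equation}
If $\lambda_P>0$ this is negative at $P^2=q/(4\lambda_P)$. If $\lambda_P=0$ it is unbounded from below.

Suppose next that (I) fails, so that $C<0$ on $[\mu_{\min},m^2]$, and set $P=0$.
If $C'(m^2)>0$, take $\mu=m^2$ and $Y=2/C'(m^2)$ in~\eqref{eq:trial}. Then $z=0$ and $V=CY^2/2<0$.
Otherwise let $\mu$ maximise $C$ on $[\mu_{\min},m^2]$. Two cases can occur.
\begin{itemize}
\item $C'(\mu)=0$. Then $z=Y/2$ and $V=m^2Y+CY^2/2$.
\item $\mu=\mu_{\min}$ and $C'(\mu)<0$, so that $z>0$ in~\eqref{eq:trial}.
If $\mu=0$, the term $2\mu z$ is absent.
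If $\mu=d$ or $\mu=e$, the square containing $S$ or $R$ has a vanishing coefficient, and we increase that variable until $z=0$.
In each case $V=(m^2-\mu)Y+CY^2/2$.
\end{itemize}
The identity~\eqref{eq:id} may be used at these end points because $P=0$, and because a maximum at $\mu=e$ requires $Z_7=0$, in which case $\rho=0$.
In both cases $V\to-\infty$ for large $Y$, which completes the proof.

Only configurations with $P=0$ were used for (I).
This condition is therefore necessary for arbitrary portal couplings as well.

\section{Mass bounds and vacuum lifetime}
\label{sec:bounds}

We now take degenerate heavy bosons and eliminate the unknown quartic couplings by means of~\eqref{eq:uni}.
From~\eqref{eq:deg} and~\eqref{eq:C},
\begin{equation}
\label{eq:w}
w(\mu)=\frac{1}{\mu-d}\left(d-\frac{m_a^2\,\mu}{m^2-\mu}\right).
\end{equation}

\subsection{Intermediate and large $\tan\beta$}
\label{sec:large}

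For a softly broken $\mathbb Z_2$ symmetry, Eq.~\eqref{eq:Z2} gives
\begin{equation}
\label{eq:CZ2}
-C(\mu)=4(\mu-\delta)F(\mu),\qquad F(\mu)=\frac{\mu-\delta}{\lambda}-1-\frac{\delta\cot^22\beta}{\mu}.
\end{equation}
Let $K=\Lambda/3-\lambda=8.1194$ and $\tau=1/t^2$.
Unitarity requires $\delta\leq K\tau$. Since $F$ decreases with $\delta$,
\begin{equation}
F(\mu)\geq F_\tau(\mu)\equiv\frac{\mu-K\tau}{\lambda}-1-\frac{K(1-\tau)^2}{4\mu}.
\end{equation}
The function $F_\tau$ increases with $\mu$, and for $\mu>\lambda/2$ it decreases with $\tau$.
Fix $t_0\geq1$ and put $\tau_0=1/t_0^2$. The positive zero of $F_{\tau_0}$ is
\begin{equation}
\label{eq:mubar}
\bar\mu=\frac12\left[\lambda+K\tau_0+\sqrt{\frac\Lambda3\big(\lambda+K\tau_0^2\big)}\,\right]\geq\lambda+K\tau_0 .
\end{equation}
For all $\tan\beta\geq t_0$, all allowed $\delta$ and all $\mu>\bar\mu$ we thus have $-C\geq4(\mu-K\tau_0)F_{\tau_0}>0$.
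In particular $\mu_+\leq\bar\mu$, and the stability criterion implies
\begin{align}
d&\leq\bar\mu &&\text{for any }\lambda_{P1},\lambda_{P2},\lambda_P, \label{eq:b1}\\
f(\mu)\equiv\tfrac12(\mu-K\tau_0)F_{\tau_0}(\mu)\,w(\mu)^2&\leq\Lambda/12\quad(\bar\mu<\mu<d_*) &&\text{for }\lambda_{P1}=\lambda_{P2}=0, \label{eq:b2}\\
d_*&\leq\bar\mu &&\text{for }\lambda_{P1}=\lambda_{P2}=\lambda_P=0. \label{eq:b3}
\end{align}
Inequality~\eqref{eq:b1} can also be obtained by optimising the known BFB conditions~\cite{GH,DMWG,AHK} over $\lambda_3$.
Inequalities~\eqref{eq:b2} and~\eqref{eq:b3} go beyond them.

In the benchmark, \eqref{eq:b1} and~\eqref{eq:b3} read respectively
\begin{equation}
\label{eq:closed}
m^2\leq m_a^2+2\bar\mu,\qquad m^2\leq\frac12\left[m_a^2+\bar\mu+\sqrt{(m_a^2+\bar\mu)^2+4m_a^2\bar\mu}\,\right].
\end{equation}
At fixed $\mu>\bar\mu$, the function~\eqref{eq:w} grows with $m$ as long as $d\leq\bar\mu$, and beyond that point \eqref{eq:b1} fails.
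A single pair $(m,\mu)$ that violates~\eqref{eq:b2} therefore excludes that mass and all larger ones.

\subsection{Arbitrary $\tan\beta$ and general doublet couplings}
\label{sec:general}

We now let $Z_2$, $Z_3$ and $Z_7$ be independent.
Stability along $X=-\frac12$, $R=S=P=0$ requires $Z_2\geq0$.
Using $\sqrt{1-x}\leq1-x/2$ in the last relation of~\eqref{eq:uni}, we find
\begin{equation}
Z_3\leq\frac{d+\Lambda'}{2}-kZ_2,\qquad \Lambda'=\sqrt{\Lambda(\Lambda-3\lambda)}=24.742,\qquad k=\frac{3\Lambda'}{4\Lambda}=0.738 .
\end{equation}
For $g\geq0.2$, so that $2gk>\lambda$, put $\mu_g=(d+\Lambda')/4+g/2$. Then for all $\mu\geq\mu_g$
\begin{equation}
-C(\mu)\geq\frac{(g+kZ_2)^2}{\lambda}-Z_2\geq\frac{g^2}{\lambda}.
\end{equation}
A stable vacuum must hence have $d\leq\mu_+<\mu_g$ and
\begin{equation}
\label{eq:b4}
\lambda_P\geq\frac{g^2\,w(\mu_g)^2}{8\lambda}\qquad\text{whenever }\mu_g<d_* .
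\end{equation}

Consider the benchmark with $g=2$.
At $m=800\GeV$ one has $m^2=10.576$, $d=5.102$, $d_*=9.857$, $\mu_g=8.461$ and $w(\mu_g)=1.076$.
Equation~\eqref{eq:b4} demands $\lambda_P\geq2.24$, in conflict with~\eqref{eq:uni}.
When $m$ increases, $d$ grows while $\mu_g-d$ and $\mu_g/m^2$ decrease.
Thus $w(\mu_g)$ keeps growing until the requirement $d<\mu_g$ fails. We conclude that
\begin{equation}
\label{eq:800}
m(H^\pm)<800\GeV\qquad\text{for all }\tan\beta,\ Z_2,\ Z_3,\ Z_7\text{ and }\lambda_P .
\end{equation}
For $\lambda_P=0$, Eq.~\eqref{eq:b4} requires $d_*\leq\mu_g$.
With $g=0.2$ this fails at $695\GeV$, where $d_*=7.271$ and $\mu_g=7.237$. It also fails at all larger masses, since $d_*$ grows faster than $d$.

The bound~\eqref{eq:800} is nearly attained.
Take $\tan\beta=1$, $m=780\GeV$, $\delta=7.17$ and $\lambda_P=2$, so that $m^2=10.0535$ and $d=4.8409$.
Here $\lambda_1=\lambda_2=\lambda_3$, and the non-zero scattering eigenvalues~\cite{GI,Abe} are $3\lambda_3\pm(2\lambda_3+\lambda_4)$, $\lambda_3+2\lambda_4\pm3\lambda_5$, $\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$ and $12\lambda_P$.
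The largest modulus among them is $25.130<8\pi$.
Condition (I) holds with $\mu_+=\lambda+\delta=7.428$.
For $\mu>\mu_+$, Eq.~\eqref{eq:CZ2} gives $|C|\leq4(\mu-7.299)^2/\lambda$.
Since $\sqrt{2\lambda\lambda_P}>1.016$, condition (II) holds if $(\mu-7.299)\,w\leq1.016$.
After clearing denominators this becomes
\begin{equation}
4.1967\,\mu^2-71.582\,\mu+305.78\geq0,
\end{equation}
which is true because the discriminant is about $-9$.

\subsection{Lifetime of the false vacuum}
\label{sec:life}

A vacuum that is not the global minimum is acceptable if it lives long enough.
The semiclassical decay rate per unit volume is proportional to $\exp(-B)$~\cite{Coleman}.
Let $T$ and $U$ be the kinetic and potential parts of the Euclidean action.
Then $B$ is the infimum of $T^2/(4|U|)$ over the configurations that tend to the false vacuum at infinity and have $U<0$~\cite{CGM,Blum}.
Any trial configuration therefore bounds $B$ from above.

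As in the large-field analysis of~\cite{Busoni} we follow a straight line in field space, but we keep the mass terms and a finite amplitude.
For the neutral components we choose
\begin{equation}
\sqrt2H_1^0=\cos\beta+\tfrac i2\phi,\qquad \sqrt2H_2^0=\sin\beta+\tfrac{\sqrt3}{2}\phi,\qquad P=0 .
\end{equation}
The field $\phi$ is canonically normalised, and no portal coupling contributes.
With~\eqref{eq:Z2} the potential is $V=\frac12m_\phi^2\phi^2+c_3\phi^3+c_4\phi^4$, where
\begin{equation}
m_\phi^2=\tfrac34\big(\lambda\sin^2\beta+m^2\cos^2\beta\big)+\tfrac14(m^2-d)\sin^2\beta,\qquad
8c_4=\lambda+\frac{\delta}{16}\Big(t+\frac3t\Big)^2-\frac{3d}{4}.
\end{equation}
We take $\phi=\phi_0\exp(-r^2/L^2)$, with $r$ the Euclidean radius and the sign of $\phi_0$ chosen such that $c_3\phi_0^3\leq0$.
The Gaussian integrals give
\begin{equation}
T=\frac{\pi^2}{2}L^2\phi_0^2,\qquad U\leq\frac{\pi^2}{16}L^4\phi_0^4\Big(c_4+\frac{2m_\phi^2}{\phi_0^2}\Big),\qquad
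B\leq\frac{\pi^2}{-c_4-2m_\phi^2/\phi_0^2},
\end{equation}
provided that the last denominator is positive.

Consider the benchmark with $\tan\beta\geq3$ and $m\geq580\GeV$, that is $d\geq2.593$.
From $\delta\leq K/t^2$ we get $8c_4\leq\lambda+K/9-3d/4$.
The mass $m_\phi^2$ increases with $\cos^2\beta$, which is at most $1/10$, so that $m_\phi^2\leq0.286+0.375\,d$.
For $|\phi_0|=8$, which is about $2\TeV$, we obtain
\begin{equation}
\label{eq:B}
B\leq\frac{\pi^2}{0.082\,d-0.154}<170 .
\end{equation}
With a prefactor of order $v^4$, survival for a Hubble time $1/H_0$ requires $B\gtrsim4\ln(v/H_0)\simeq400$.
The shortfall corresponds to about a hundred orders of magnitude in the rate, so the precise prefactor is immaterial.

\section{Results}
\label{sec:results}

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
 & & \multicolumn{3}{c}{upper bound on $m(H^\pm)$ [GeV]} & \multicolumn{2}{c}{check of \eqref{eq:b2}}\\
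$\tan\beta\geq$ & $\bar\mu$ & any $\lambda_{Pi}$, $\lambda_P$ & $\lambda_{Pi}=0$ & $\lambda_{Pi}=\lambda_P=0$ & $\mu$ & $f(\mu)>$\\
\hline
2  & 2.410 & 561 & 520 & 432 & 2.80  & 2.17\\
3  & 1.447 & 445 & 425 & 355 & 1.58  & 2.18\\
5  & 1.045 & 386 & 372 & 317 & 1.12  & 2.22\\
10 & 0.906 & 364 & 351 & 302 & 0.97  & 2.22\\
15 & 0.883 & 360 & 347 & 299 & 0.945 & 2.14\\
\hline
\multicolumn{2}{c}{any $\tan\beta$, any $\lambda_{6,7}$} & -- & 800 & 695 & & \\
\hline
\end{tabular}
\caption{Bounds from absolute stability and unitarity in the benchmark, rounded upwards. The first five rows assume a softly broken $\mathbb Z_2$ symmetry. The last two columns give a value of $\mu$ at which $f$ exceeds $\Lambda/12=2.094$ for the mass in the column $\lambda_{Pi}=0$.}
\label{tab:res}
\end{table}

The bounds for the benchmark are collected in Table~\ref{tab:res}.
The column $\lambda_{Pi}=\lambda_P=0$ refers to the potential exactly as written in~\cite{PP}.
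Of the window $3<\tan\beta<15$, $300\GeV<m(H^\pm)<1\TeV$, at most a corner below $355\GeV$ survives. This corner shrinks to a width of less than $2\GeV$ by $\tan\beta=10$.
For $\tan\beta\geq15$ no point in this mass range has a stable vacuum and unitary couplings.
A singlet self-coupling raises the bound at $\tan\beta\geq3$ to no more than $425\GeV$, and arbitrary portal couplings raise it to no more than $445\GeV$.

For type-II Yukawa couplings, $B\to X_s\gamma$ gives $m(H^\pm)>580\GeV$ at 95\%~CL~\cite{MS,DMWG}.
The benchmark with a softly broken $\mathbb Z_2$ symmetry is therefore \emph{excluded for all $\tan\beta\geq2$, at every charged Higgs mass and for all values of $\lambda_3$, $\lambda_{P1}$, $\lambda_{P2}$ and $\lambda_P$}.
By~\eqref{eq:B}, the exclusion of $\tan\beta\geq3$ persists if a metastable vacuum is accepted.
The flavour limit moves with the theoretical and experimental input (see~\cite{Misiak26} for the latest SM prediction), but any limit above $445\GeV$ rules out a stable vacuum in the window.
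The exclusion of a stable vacuum in the window also survives the weaker unitarity requirement $\Lambda=16\pi$, for which \eqref{eq:mubar} and~\eqref{eq:closed} give $m(H^\pm)<564\GeV$ at $\tan\beta\geq3$.

The scalar potential is symmetric under the exchange of the doublets combined with $t\to1/t$, so that $\tan\beta\leq1/2$ is excluded as well.
For vanishing portals the surviving region is thus contained in
\begin{equation}
\tfrac12<\tan\beta<2,\qquad 580\GeV<m(H^\pm)<800\GeV .
\end{equation}
It lies within the ranges of $\tan\beta$ and mass quoted in~\cite{PP} for the reach of the DM$t$ search, so the two methods are complementary.
The upper edge is due to condition (II).
The point $\tan\beta=1$, $m(H^\pm)=1\TeV$, $\delta=7.85$ has $d=8.076<\lambda+\delta$ and doublet scattering eigenvalues of modulus at most $24.7$.
With a small positive $\lambda_P$ it passes the BFB and unitarity tests, and yet by~\eqref{eq:800} its EW vacuum is not the global minimum.

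Equations~\eqref{eq:b1}--\eqref{eq:b3} apply to any mediator mass and mixing angle.
For $\tan\beta\geq3$ they give $\Gamma(H^\pm\to W^\pm a)/m(H^\pm)<2.9\%$ by~\eqref{eq:width}.
With $m(a)=150\GeV$ and $m(H^\pm)=600\GeV$ ($1\TeV$) they require $\sin\theta<0.51$ ($0.30$) in general, and $\sin\theta<0.15$ ($0.05$) for the potential of~\cite{PP}.
In the two ATLAS scans with $m(a)=250\GeV$~\cite{ATLAScomb}, no choice of $\mathbb Z_2$-symmetric quartic couplings gives a stable and unitary model at $\tan\beta\geq3$ above $492\GeV$ for $\sin\theta=0.7$, or above $882\GeV$ for $\sin\theta=0.35$.

These exclusions rest on different assumptions from a collider limit.
They use the tree-level potential, and loop corrections can shift stability boundaries when the quartic couplings are large~\cite{Staub}.
The flavour limit assumes that no further particles contribute to $b\to s\gamma$.
With hard $\mathbb Z_2$ breaking only the last row of Table~\ref{tab:res} applies, and masses between $580\GeV$ and $800\GeV$ are not excluded in the window by our argument.
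That row concerns absolute stability, as we have not computed the corresponding lifetime.
Finally, $d$ can be reduced by raising $m(A)$ above $m(H^\pm)$, as is done in~\cite{Busoni}.
The criterion of Section~\ref{sec:criterion} covers such spectra, but the numerical bounds do not carry over to them.

\section{Conclusions}
\label{sec:conclusions}

We have derived the exact tree-level condition for the EW vacuum of the aligned 2HDM+$a$ model with vanishing quartic portals to be the global minimum.
It reduces the minimisation over all scalar fields to inequalities in one real variable, and it determines the singlet self-coupling needed to balance the trilinear portal.

For the benchmark of the DM$t$ analysis~\cite{PP}, stability and unitarity limit the charged Higgs mass to $425\GeV$ for $\tan\beta\geq3$.
Together with $B\to X_s\gamma$ this excludes the window $3<\tan\beta<15$. The exclusion holds for arbitrary portal couplings and also when metastability is allowed.
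For vanishing portals, absolute stability limits the mass to $800\GeV$ for every $\tan\beta$ and the most general aligned, CP-conserving doublet potential, while $780\GeV$ is attainable.
What remains of the benchmark lies at $\tan\beta$ of order one, where the single-top signal is large.

\end{document}
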